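\documentclass{elsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{example}[subsection]{Example}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\begin{frontmatter}

\title{Lower bounds for finding homomorphisms \\ onto finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
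We consider the problem of deciding whether one finite group is a
quotient of another, the two groups being given by multiplication
tables of order at most $n$. Assuming the Exponential Time Hypothesis,
we show that this cannot be done in time $n^{O((\log n)^{1-\varepsilon})}$,
for any $\varepsilon>0$. Thus the problem has no polynomial-time
algorithm, and the classical bound $n^{\log_2 n+O(1)}$ is close to
optimal. The proof makes the degree $2$ obstruction to lifting a
homomorphism evaluate a Boolean formula with $(\log n)^{2-o(1)}$
clauses. We obtain the same lower bound for embedding one group in
another, and for deciding whether an extension splits. All three
bounds hold for $p$-groups of class $2$.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

\subsection{Quotients, subgroups, and complements}
Among the first things one asks about two finite groups is whether
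either of them occurs inside the other, as a quotient or as a subgroup.
Suppose all groups have order at most $n$, and are given by their
multiplication tables. We study three decision problems.
\begin{itemize}
\item \textsc{Quotient}: given $G$ and $\G$, is there an epimorphism $G\to\G$?
\item \textsc{Subgroup}: given $G$ and $\G$, is there a monomorphism $G\to\G$?
\item \textsc{Complement}: given $\G$ and a normal subgroup $N$, does $N$
have a complement in $\G$?
\end{itemize}
A group of order $n$ has a generating set with at most $\log_2 n$
elements. Trying all possible images of such a set solves each problem
in time $n^{\log_2 n+O(1)}$. This procedure is usually attributed to
Tarjan, see \cite{Mi}. The open question we address is whether it can
be replaced by a polynomial-time algorithm.

\subsection{Earlier work}
Several related problems have turned out to be easier than generator
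enumeration suggests. A smallest generating set can be found in
polynomial time \cite{LT}, and so can a direct product decomposition
\cite{KN}. If $N$ is abelian, \textsc{Complement} is a system of linear
equations. For groups of class $2$ and odd prime exponent,
Sun \cite{Su} tests isomorphism in time $n^{O((\log n)^{5/6})}$.
The exponent $5/6$ was lowered to $1/2+o(1)$ in \cite{IMQSZ};
see \cite{GIQS,Su2} for further classes of groups. Algorithms for
\textsc{Quotient} on several structured classes were recently given by
Grochow, Srivastava, and Thakkar \cite{GST}.

Hardness is known when the source is given by a finite presentation.
The existence of an epimorphism is then NP-complete for a fixed
non-abelian simple target \cite{KS}, and for a fixed non-nilpotent
dihedral target \cite{ESW}. Counting homomorphisms is \#P-complete for
every non-abelian finite target \cite{SW}. These results say nothing
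about multiplication tables. Indeed, a reduction that spends one
generator of a $p$-group on each Boolean variable writes a table
large enough to pay for an exhaustive search. To our knowledge, no
superpolynomial lower bound was known for any of the three problems,
under any standard hypothesis.

\subsection{The obstruction to lifting}
Our construction can be phrased in terms of the method of Matei and Suciu \cite{MS} for
counting homomorphisms onto solvable groups. Let $\G$ be a central
extension of $V$ by $Z$, with class $[\beta]\in H^2(V,Z)$. A homomorphism
$\rho\colon G\to V$ lifts to $\G$ precisely when $\rho^*[\beta]=0$.
Write $\epsilon_\beta(\rho)=1$ if it does, and $\epsilon_\beta(\rho)=0$
otherwise. When $Z$ lies in the Frattini subgroup of $\G$, all lifts of
an epimorphism are onto, and the count in \cite[\S\S3--4]{MS} takes the form
\begin{equation}
\label{eq:count}
\abs{\Epi(G,\G)}=\abs{\Hom(G,Z)}\sum_{\rho\in\Epi(G,V)}\epsilon_\beta(\rho).
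\end{equation}
Each term is computed by linear algebra. If $V$ is elementary abelian,
though, the index $\rho$ is a matrix, which may have on the order of
$(\log n)^2$ entries. We will show that $\epsilon_\beta$ can test an
arbitrary Boolean formula of nearly that size.

\subsection{Lower bounds}
Fix a prime $p$. Let $\mathcal{C}_p$ be the class of finite $p$-groups of
nilpotency class at most $2$ whose exponent divides $p$ if $p$ is odd,
and divides $4$ if $p=2$. Our main result is the following reduction.

\begin{mthm}
\label{thm:reduction}
From a $3$-CNF formula with $M$ clauses one can construct instances of
\textsc{Quotient}, \textsc{Subgroup}, and \textsc{Complement}, each of
which has a positive answer if and only if the formula is satisfiable.
All groups involved belong to $\mathcal{C}_p$ and have order at most
$n$, where
\[
\log n= \sqrt{M}\cdot\exp\big(O((\log M)^{2/3})\big).
\]
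The construction takes time polynomial in $M$ and $n$.
\end{mthm}

Since the three problems lie in NP, an unconditional superpolynomial
lower bound would imply $\mathrm{P}\ne\mathrm{NP}$. We assume instead
the Exponential Time Hypothesis (ETH) of Impagliazzo and Paturi
\cite{IP}: for some $\delta>0$, satisfiability of $3$-CNF formulas in
$v$ variables cannot be decided in time $O(2^{\delta v})$.

\begin{mthm}
\label{thm:eth}
Assume ETH, and let $\varepsilon>0$. None of the problems
\textsc{Quotient}, \textsc{Subgroup}, and \textsc{Complement} can be solved
in time $n^{O((\log n)^{1-\varepsilon})}$, even for groups in
$\mathcal{C}_p$. In particular, none can be solved in polynomial time.
\end{mthm}

Thus the power of $\log n$ in Tarjan's bound cannot be lowered for these
problems. It also follows that, for the groups treated by Sun,
recognizing a quotient is strictly harder than recognizing an
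isomorphic copy.

\begin{mcor}
\label{cor:iso}
Assume ETH, and let $p$ be odd. None of the three problems, restricted
to $\mathcal{C}_p$, admits a polynomial-time Turing reduction to the
isomorphism problem for $\mathcal{C}_p$.
\end{mcor}

The same statements hold for randomized algorithms, if ETH is assumed
for such algorithms.

\subsection{Outline of the construction}
After reviewing central extensions in Section~\ref{sec:ext}, we proceed
in three steps. In Section~\ref{sec:matrix}, we turn a formula into
$M^{o(1)}$ equations between square matrices of size $M^{1/2+o(1)}$.
In Section~\ref{sec:subspaces}, we express these equations by asking
that a similitude of an alternating form carry certain subspaces into
others. In Section~\ref{sec:groups}, we realize this as a lifting problem.

The tools have classical sources. That a matrix product contains almost
as many independent scalar products as it has entries goes back to
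Strassen \cite{St}. We use the version coming from Behrend's sets
\cite{Be} and the graphs of Ruzsa and Szemer\'edi \cite{RS}. Entries are
moved by the networks of Bene\v{s} \cite{Bn}. Encoding matrices by
subspaces is in the spirit of Gelfand and Ponomarev \cite{GP}, and marking
basis vectors by ranks is a familiar device in tensor isomorphism
\cite{FGS,GQ}. Reductions of size roughly $2^{\sqrt M}$ have given
quasi-polynomial lower bounds elsewhere, for instance in \cite{AIM}.

\section{Central extensions and lifts}
\label{sec:ext}

In this section, we describe the groups to be used, and the homomorphisms
between them. Throughout, $\F=\F_p$, and vector spaces are
finite-dimensional over $\F$.

\subsection{Bilinear cocycles}
A bilinear map $\beta\colon V\times V\to Z$ is a $2$-cocycle. It defines a
central extension $\G(\beta)$, with underlying set $Z\times V$ and product
\[
(z,v)(z',v')=(z+z'+\beta(v,v'),\,v+v').
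\]
Put $[v,v']=\beta(v,v')-\beta(v',v)$. The commutator of $(z,v)$ and $(z',v')$
is $([v,v'],0)$, while $(z,v)^p=\big(\binom p2\beta(v,v),0\big)$.
Hence $\G(\beta)\in\mathcal{C}_p$.

We always assume that the brackets $[v,v']$ span $Z$. Then $Z$ is the
commutator subgroup of $\G(\beta)$, and $V$ is its abelianization. In
particular, formula (\ref{eq:count}) applies.

\begin{lemma}
\label{lem:lift}
Let $\beta\colon V\times V\to Z$ and $\beta'\colon V'\times V'\to Z'$ be as above.
\begin{enumerate}
\item A homomorphism $f\colon\G(\beta)\to\G(\beta')$ induces linear maps
$\theta\colon V\to V'$ and $\psi\colon Z\to Z'$ such that
\begin{equation}
\label{eq:bracket}
[\theta v,\theta v']=\psi[v,v'].
\end{equation}
If $f$ is onto, so are $\theta$ and $\psi$. If $f$ is injective and
$\dim Z=\dim Z'$, then $\theta$ and $\psi$ are injective.
\item Suppose $\theta$ and $\psi$ are linear maps with
$\beta'(\theta v,\theta v')=\psi\beta(v,v')$. Then the homomorphism
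$\rho(z,v)=\theta v$ has $\epsilon_{\beta'}(\rho)=1$, and
$f(z,v)=(\psi z,\theta v)$ is a lift. If $\theta$ and $\psi$ are both onto,
or both injective, then so is $f$.
\end{enumerate}
\end{lemma}

\begin{pf}
For (1), take the maps induced on abelianizations and on commutator
subgroups. Only the last assertion needs comment. There $\psi$ is injective,
hence bijective, so $f^{-1}(Z')=Z$, and $\theta$ is injective.
For (2), the hypothesis says that the cochain $(z,v)\mapsto\psi z$ has
coboundary $-\rho^*\beta'$. This is the condition for $f$ to be a homomorphism.
\qed\end{pf}

\begin{example}
{\rm Let $p$ be odd, and $G=\F^d$. A linear map $\rho\colon G\to V$
lifts to $\G(\beta)$ if and only if the bracket vanishes on its image.
So the condition $\epsilon_\beta(\rho)=1$ is a system of quadratic
equations in the entries of $\rho$. These equations come as whole matrix
identities, one for each coordinate of $Z$; we cannot impose them
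one entry at a time. This dictates the form of the next section.}
\end{example}

\section{Boolean formulas and matrix equations}
\label{sec:matrix}

By a {\em matrix system} of size $(k,m)$ we mean a list of at most $k$
equations, in at most $k$ unknowns $X_i\in\Mat_m(\F)$, each of one of the forms
\begin{equation}
\label{eq:system}
X_i=C,\qquad X_i+X_j=X_l,\qquad X_iX_j=X_l,
\end{equation}
where $C$ is a given matrix. In this section, we prove the following.

\begin{theorem}
\label{thm:matrix}
From a $3$-CNF formula with $M$ clauses one can compute, in polynomial
time, a matrix system which is solvable if and only if the formula is
satisfiable. Its size satisfies
\[
k\le \exp\big(O((\log M)^{2/3})\big),\qquad
m\le \sqrt M\cdot\exp\big(O((\log M)^{2/3})\big).
\]
\end{theorem}

We say that an operation on matrices {\em costs} $t$ if its output can be
obtained from its inputs by at most $t$ equations (\ref{eq:system}), each
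defining a new unknown as a constant, or as a sum or product of earlier
unknowns. We write $x\circ y$ for the entrywise product of two matrices.

\subsection{Independent products}
Let $q\ge2$. Behrend \cite{Be} constructs, in time polynomial in $q$, a set
$D\subset\{0,\dots,q-1\}$ with $\abs D\ge q\exp(-O(\sqrt{\log q}))$, in which
$d'+d''=2d$ forces $d'=d''=d$. Put $b=3q$, and number the rows and columns
of $\Mat_b(\F)$ from $0$ to $b-1$. Let
\[
R=\{(i,i+d)\mid 0\le i<q,\ d\in D\},\qquad r=\abs R=q\abs D,
\]
and let $\F^R$ be the space of matrices supported on $R$. Define linear
endomorphisms $\pi,\lambda,\kappa$ of $\Mat_b(\F)$ on matrix units by
\[
\pi(e_{i,i+d})=e_{i,i+d},\quad
\lambda(e_{i,i+d})=e_{i+d,i+2d},\quad
\kappa(e_{i,i+2d})=e_{i,i+d},
\]
for $0\le i<q$ and $d\in D$, each map sending all remaining units to $0$. Then
\begin{equation}
\label{eq:hadamard}
\kappa\big(x\cdot\lambda(y)\big)=x\circ y\qquad\text{for } x,y\in\F^R.
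\end{equation}
Indeed, the $(i,i+2d)$ entry of $x\cdot\lambda(y)$ is the sum of the products
$x_{i,i+d'}\,y_{i',i'+d''}$ for which $i+d'=i'+d''$ and $i'+2d''=i+2d$.
These equations give $d'+d''=2d$, whence $d'=d''=d$ and $i'=i$.

Now let $\ell\ge1$ and $m=b^\ell$. Identify $\Mat_m(\F)$ with
$\Mat_b(\F)^{\otimes\ell}$. Then $(\F^R)^{\otimes\ell}$ is the space $\F^I$ of
matrices supported on a set of positions $I=R^\ell$. Call a linear
endomorphism of $\Mat_m(\F)$ {\em local} if it is the identity on all
tensor factors but one.

\begin{lemma}
\label{lem:product}
A local map costs $O(b^2)$. The projection $\pi^{\otimes\ell}$ onto $\F^I$,
and the entrywise product on $\F^I$, cost $O(\ell b^2)$.
\end{lemma}

\begin{pf}
The maps $X\mapsto e_{ij}Xe_{i'j'}$ form a basis of $\End(\Mat_b(\F))$.
Thus every endomorphism has the form $X\mapsto\sum_{i,j}e_{ij}XB_{ij}$.
Tensoring $e_{ij}$ and $B_{ij}$ with identity matrices proves the first claim.

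Each of $\pi^{\otimes\ell}$, $\lambda^{\otimes\ell}$, $\kappa^{\otimes\ell}$
is a composite of $\ell$ local maps. By (\ref{eq:hadamard}), we have
$\kappa^{\otimes\ell}(x\cdot\lambda^{\otimes\ell}(y))=x\circ y$ for pure tensors
$x,y\in\F^I$, and hence for all $x,y\in\F^I$.
\qed\end{pf}

\subsection{Permuting the entries}
For a permutation $\sigma$ of $I$ and $x\in\F^I$, define $\sigma x$ by
$(\sigma x)_i=x_{\sigma(i)}$.

\begin{lemma}
\label{lem:permute}
The operation $x\mapsto\sigma x$ costs $O(\ell^2b^4)$. The equations
defining it can be found in time polynomial in $m$.
\end{lemma}

\begin{pf}
We first recall why $\sigma$ is a product of $2\ell-1$ permutations of
$R^\ell$, each changing just one coordinate, in the order
$1,2,\dots,\ell,\dots,2,1$. This is clear for $\ell=1$. For $\ell>1$, write
$i'\in R^{\ell-1}$ for the point $i$ with its first coordinate deleted.
Form a bipartite multigraph on two copies of $R^{\ell-1}$, with one edge
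from $i'$ to $\sigma(i)'$ for every $i\in I$. It is $r$-regular, so by
K\"onig's theorem it has a proper edge coloring $\gamma\colon I\to R$,
computable in polynomial time. Then $\sigma$ factors into the bijections
\[
i\longmapsto(\gamma(i),i')\longmapsto(\gamma(i),\sigma(i)')
\longmapsto\sigma(i).
\]
The outer two change only the first coordinate. The middle one fixes that
coordinate, and we apply induction to its $r$ slices simultaneously.

It remains to treat a permutation $\sigma$ changing only the $j$-th
coordinate. Identify $R$ with $\mathbb{Z}/r$, and let $\eta_c$ add $c$ to
that coordinate. The operation $x\mapsto\eta_cx$ is the restriction of a
local map. If $C_c\in\F^I$ is the indicator of
$\{i\mid\sigma(i)=\eta_c(i)\}$, then
\[
\sigma x=\sum_{c\in\mathbb{Z}/r}C_c\circ(\eta_cx).
\]
By Lemma~\ref{lem:product}, this costs $O(r\ell b^2)$, and $r\le b^2$.
\qed\end{pf}

\subsection{Proof of Theorem~\ref{thm:matrix}}
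We may assume $M\ge2$, and that each clause has exactly three literals,
with repetitions allowed. Take $q=\lceil\exp((\log M)^{2/3})\rceil$, and let
$\ell$ be least such that $r^\ell\ge3M$.

Label the $3M$ occurrences of literals by distinct points of $I$. Let
$\sigma$ permute cyclically the occurrences of each variable, and let
$\tau$ permute cyclically the three occurrences in each clause. Both
permutations fix the unused points. Define $C,C'\in\F^I$ by
$(C_i,C'_i)=(-1,1)$ if $i$ is a positive occurrence, and
$(C_i,C'_i)=(1,0)$ otherwise.

Starting from an unknown $X\in\Mat_m(\F)$, compute $x=\pi^{\otimes\ell}(X)$
and $y=C\circ x+C'$. Then require
\begin{equation}
\label{eq:sat}
x\circ x=x,\qquad \sigma x=x,\qquad y\circ(\tau y)\circ(\tau^2y)=0.
\end{equation}
An equality between two computed matrices is put in the form
(\ref{eq:system}) by adding the constant $0$ to one side.

The first two conditions say that the entries of $x$ at the used points
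describe a truth assignment. At such a point, $y_i$ is $1$ if the literal
is false, and $0$ if it is true. So the third condition says that no clause
is false. At the unused points, all conditions are met by $x_i=0$.
Hence the system is solvable if and only if the formula is satisfiable.

By Lemmas~\ref{lem:product} and \ref{lem:permute}, we have $k=O(\ell^2b^4)$.
Since $r\ge q$, we have $\ell=O((\log M)^{1/3})$, and the bound on $k$
follows. Finally, $b^2/r\le\exp(O((\log M)^{1/3}))$ and $r^\ell<3Mr\le 3Mb^2$.
Therefore
\[
m^2=r^\ell\,(b^2/r)^\ell\le M\exp\big(O((\log M)^{2/3})\big).
\]
This completes the proof. \qed

\section{Inclusions of subspaces}
\label{sec:subspaces}

We now replace matrix equations by geometric conditions on a single
linear map. For a vector space $E$, put $W=E\oplus E^*$, and define
\[
\beta_0\big((x,\xi),(x',\xi')\big)=\xi'(x),\qquad
\omega(w,w')=\beta_0(w,w')-\beta_0(w',w).
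\]
For $h\in\GL(E)$, the map $\tilde h=h\oplus(h^*)^{-1}$ preserves $\beta_0$.
A {\em similitude} is a map $u\in\End(W)$ such that
$\omega(uw,uw')=c\,\omega(w,w')$ for some constant $c\ne0$.

\begin{proposition}
\label{prop:subspaces}
From a matrix system of size $(k,m)$ one can compute, in polynomial time,
a space $E=E_0\oplus E_1$ of dimension $O(km)$ with $E_0\neq0$, and a list of
$s=O(k^2)$ pairs $(S_j,T_j)$ of subspaces of $W$, with the following properties.
\begin{enumerate}
\item If the system is solvable, there is $h\in\GL(E)$ which is the identity
on $E_0$, preserves $E_1$, and satisfies $\tilde hS_j\subset T_j$ for all $j$.
\item If a similitude $u$ satisfies $uS_j\subset T_j$ for all $j$, then the
system is solvable.
\item The list begins with $(S_1,T_1)=(W,W)$, and contains $(E_0,E_0)$.
\end{enumerate}
\end{proposition}

\begin{pf}
Let $E$ be a direct sum of copies of $\F^m$, numbered from $0$, and
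regard $h\in\End(E)$ as an array of $m\times m$ blocks $h_{\mu\nu}$.
Group consecutive copies into {\em cells}. The copy numbered $0$ is a cell
by itself; this is $E_0$, and $E_1$ is the sum of the others. There is a
cell of two copies for each unknown $X_i$, and a cell of three copies for
each equation $X_iX_j=X_l$. A solution of the system will correspond to
the cell-diagonal matrix whose parts on these three kinds of cells are
\begin{equation}
\label{eq:cells}
1,\qquad
\begin{pmatrix}1&X_i\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&X_i&X_l\\0&1&X_j\\0&0&1\end{pmatrix}.
\end{equation}
The upper right block in the inverse of the last matrix is $X_iX_j-X_l$.

Write $Y_i$ for the upper right block of $h$ in the cell of $X_i$.
We impose the following conditions on an invertible $h$.
\begin{enumerate}
\item[(a)] $h_{\mu\nu}=0$ if $\mu>\nu$, or if $\mu$ and $\nu$ lie in
different cells.
\item[(b)] $h_{\mu\mu}=h_{00}$ for all $\mu>0$. Also, $Ch_{00}=h_{11}C$ when
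$C$ is a diagonal matrix unit or a cyclic permutation matrix, one of each
being fixed. These two matrices generate $\Mat_m(\F)$ as an algebra.
\item[(c)] $Y_i=Ch_{00}$ for each equation $X_i=C$, and $Y_i+Y_j=Y_l$ for each
equation $X_i+X_j=X_l$.
\item[(d)] $h_{\mu,\mu+1}=Y_i$, $h_{\mu+1,\mu+2}=Y_j$, and $h_{\mu,\mu+2}=Y_l$,
if $\{\mu,\mu+1,\mu+2\}$ is the cell of the equation $X_iX_j=X_l$.
\item[(e)] $(h^{-1})_{\mu,\mu+2}=0$ for each such cell.
\end{enumerate}
Given a solution, the matrix (\ref{eq:cells}) satisfies (a)--(e).
Conversely, suppose $h$ satisfies them. By (a) and (b), all diagonal blocks
equal a single scalar $t\ne0$. By (c)--(e), the matrices $X_i=t^{-1}Y_i$
solve the system.

It remains to write these conditions as inclusions. A condition $PhQ=0$,
where $P$ is a row of blocks and $Q$ is a column of blocks, says that
$h(\im Q)\subset\ker P$. The conditions in (a) are of this kind. After
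collecting repeated terms, each condition in (b)--(d) reads
\[
\textstyle\sum_a P_a\,h_{\mu_a\nu_a}\,Q_a=0,
\]
with the positions $(\mu_a,\nu_a)$ in distinct cells. Place $P_a$ in
position $\mu_a$ of $P$, and $Q_a$ in position $\nu_a$ of $Q$. The cross terms
in $PhQ$ vanish by (a), so this condition, too, becomes $PhQ=0$.
Each condition in (e) reads $Ph^{-1}Q=0$. Upon transposing, it says that
$(h^*)^{-1}$ maps the subspace $\im P^*$ of $E^*$ into $\ker Q^*$.

Our list consists of $(W,W)$, $(E,E)$, $(E^*,E^*)$, $(E_0,E_0)$, and the
$O(k^2)$ pairs just obtained. Properties (1) and (3) are now clear. If $u$
is as in (2), then $u$ preserves $E$ and $E^*$. Since it is a similitude,
$u=h\oplus c\,(h^*)^{-1}$ for some $h\in\GL(E)$ and $c\neq0$. The factor $c$
does not affect inclusions between subspaces of $E^*$. So $h$ satisfies
(a)--(e), and the system is solvable.
\qed\end{pf}

\section{Groups of class two}
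\label{sec:groups}

In this section, we attach groups to the lists $\bS=(S_j)$ and $\bT=(T_j)$
from Proposition~\ref{prop:subspaces}. Let $A$ be a vector space with basis
$a_1,\dots,a_s$, and put $\Delta=(s+1)(1+\dim W)$. If $v$ lies in a direct
sum having $A$ as a summand, $\alpha_j(v)$ denotes its $a_j$-coordinate.

\subsection{Marking the generators}
The generator $a_j$ will be responsible for the inclusion $uS_j\subset T_j$.
We must therefore keep a homomorphism from mixing these generators.

Let $\beta$ be a bilinear map on $A\oplus U$ with values in $Z_0$, where
$A\oplus U$ and $Z_0$ have dimension at most $\Delta$. Choose spaces $L_j$ of
dimension $3\Delta(s+j)$, for $1\le j\le s$, and let $L=\bigoplus_jL_j$.
Define a bilinear map $\hat\beta$ on $V=A\oplus U\oplus L$, with values in
$Z=Z_0\oplus L$, by
\[
\hat\beta(v+l,\,v'+l')=\beta(v,v')+\textstyle\sum_j\alpha_j(v)\,l'_j
\qquad(v,v'\in A\oplus U,\ \ l,l'\in L).
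\]
Thus $[a_j,l]=l_j$ for $l\in L$, and $[U\oplus L,L]=0$. If the brackets of
$\beta$ span $Z_0$, then those of $\hat\beta$ span $Z$.

\begin{lemma}
\label{lem:mark}
Let $\beta$ and $\beta'$ be two such maps, defined on $A\oplus U$ and
$A\oplus U'$. Suppose $\theta$ and $\psi$ satisfy {\rm(\ref{eq:bracket})} for
$\hat\beta$ and $\hat\beta'$, and are both onto, or both injective. Then
\[
\theta(U\oplus L)\subset U'\oplus L,\qquad
\theta a_j\in c_ja_j+(U'\oplus L)\quad\text{with } c_j\ne0.
\]
\end{lemma}

\begin{pf}
For $v$ in $V$ or $V'$, let $J(v)=\{j\mid\alpha_j(v)\ne0\}$. The space $[v,L]$
is the sum of the $L_j$ with $j\in J(v)$; call its dimension $d(v)$.
As $L$ has codimension at most $\Delta$ in $V$,
\[
d(v)\le\dim[v,V]\le d(v)+\Delta,
\]
and likewise in $V'$.

If $\theta$ and $\psi$ are onto, then $[\theta v,V']=\psi[v,V]$, and
$\dim\ker\psi=\dim Z-\dim Z'\le\Delta$. If they are injective, then
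$\psi[v,V]=[\theta v,\theta V]$ has codimension at most
$\dim V'-\dim V\le\Delta$ in $[\theta v,V']$. Either way, the dimensions of
$[v,V]$ and $[\theta v,V']$ differ by at most $\Delta$. Hence
$\abs{d(v)-d(\theta v)}\le2\Delta$. Both numbers are multiples of $3\Delta$,
so they are equal.

The dimensions of the $L_j$ are distinct, and each is smaller than the sum
of any two of them. Consequently, $J(\theta v)=J(v)$ whenever $J(v)$ has at
most one element.
\qed\end{pf}

\subsection{Quotients}
Take $U=W$ and $Z_0=\F z_0\oplus\bigoplus_jW/T_j$. For $v=a+w$ and $v'=a'+w'$
in $A\oplus W$, put
\[
\beta_{\bT}(v,v')=\Big(\beta_0(w,w')z_0,\ \big(\alpha_j(v)\,w'+T_j\big)_j\Big).
\]
Then $[w,w']=\omega(w,w')z_0$, while $[a_j,w]$ is the class of $w$ in the
summand $W/T_j$. These brackets span $Z_0$. Define $\beta_{\bS}$ in the same way.

\begin{proposition}
\label{prop:quotient}
There is an epimorphism $\G(\hat\beta_{\bS})\to\G(\hat\beta_{\bT})$ if and only
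if the matrix system is solvable.
\end{proposition}

\begin{pf}
Suppose the system is solvable, and take $h$ from
Proposition~\ref{prop:subspaces}(1). Let $\theta$ be $\tilde h$ on $W$, and the
identity on $A\oplus L$. Let $\psi$ be the identity on $\F z_0\oplus L$, and
the surjection $W/S_j\to W/T_j$ induced by $\tilde h$ on each remaining summand.
Lemma~\ref{lem:lift}(2) provides an epimorphism.

Conversely, let $\theta$ and $\psi$ come from an epimorphism, and apply
Lemma~\ref{lem:mark}. For $w\in W$, let $uw$ be the $W$-component of
$\theta w\in W\oplus L$. Brackets within $W\oplus L$ lie in $\F z_0$. So the
component of $[\theta a_j,\theta w]$ in $W/T_j$ is $c_j\,uw+T_j$. If $w\in S_j$,
then $[a_j,w]=0$ in the source, and (\ref{eq:bracket}) gives $uw\in T_j$.

The map $\theta$ is bijective, since its source and target have the same
dimension. Thus it maps $W\oplus L$ onto itself. In both groups, the
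brackets within this subspace span $\F z_0$. Hence $\psi z_0=cz_0$, with $c\ne0$.
Now (\ref{eq:bracket}) gives $\omega(uw,uw')=c\,\omega(w,w')$, and
Proposition~\ref{prop:subspaces}(2) applies.
\qed\end{pf}

\subsection{Subgroups}
This time, let $U$ be the external direct sum of the $T_j$, and let
$Z_0=\F z_0\oplus W$. Recall that $T_1=W$. For $v=a+(t_j)$ and $v'=a'+(t'_j)$, put
\[
\beta^{\bT}(v,v')=\Big(\beta_0(t_1,t_1')z_0,\ \textstyle\sum_j\alpha_j(v)\,t'_j\Big).
\]
Then $[a_j,t]=t_j\in W$ and $[t,t']=\omega(t_1,t_1')z_0$, for $t,t'\in U$.
Again, the brackets span $Z_0$. Define $\beta^{\bS}$ in the same way.

\begin{proposition}
\label{prop:subgroup}
There is a monomorphism $\G(\hat\beta^{\bS})\to\G(\hat\beta^{\bT})$ if and only
if the matrix system is solvable.
\end{proposition}

\begin{pf}
Given $h$ as before, let $\theta$ be the identity on $A\oplus L$, and
$\tilde h\colon S_j\to T_j$ on the $j$-th summand. Let $\psi$ be the identity on
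$\F z_0\oplus L$, and $\tilde h$ on $W$. Lemma~\ref{lem:lift}(2) provides a
monomorphism.

Conversely, let $\theta$ and $\psi$ come from a monomorphism. The two groups have
the same space $Z$, so both maps are injective, and Lemma~\ref{lem:mark}
applies. For $w\in W\subset Z$, let $uw$ be the $W$-component of $\psi w$.
For $w\in S_j$, write $w^{(j)}$ for its copy in the $j$-th summand of
$\bigoplus_i S_i$, and $\theta_jw$ for the $T_j$-component of $\theta w^{(j)}$.
We have $w=[a_j,w^{(j)}]$. Comparing $W$-components in (\ref{eq:bracket}), we find
\[
uw=c_j\,\theta_jw\in T_j .
\]
Next, for $w,w'\in W=S_1$,
\[
\omega(w,w')\,\psi z_0=[\theta w^{(1)},\theta w'^{(1)}]
=\omega(\theta_1w,\theta_1w')\,z_0=c_1^{-2}\,\omega(uw,uw')\,z_0 .
\]
Since $\psi z_0\neq0$, the map $u$ is a similitude, and
Proposition~\ref{prop:subspaces}(2) applies.
\qed\end{pf}

\subsection{Complements}
No marking is needed here. Put $G_1=\G(\beta_{\bS})$ and $G_2=\G(\beta_{\bT})$.
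The splitting of $E$ gives an $\omega$-orthogonal splitting $W=W_0\oplus W_1$,
with $W_i=E_i\oplus E_i^*$. Both groups have abelianization $A\oplus W$, and so
both map onto $B=A\oplus W_0$, by projection along $W_1$. Let
$\G\le G_1\times G_2$ be their fiber product over $B$, and let $N$ be the kernel
of the surjection $\G\to G_1$.

\begin{proposition}
\label{prop:complement}
The subgroup $N$ has a complement in $\G$ if and only if the matrix system
is solvable.
\end{proposition}

\begin{pf}
The complements of $N$ are the graphs of the homomorphisms $G_1\to G_2$
which commute with the maps to $B$. If the system is solvable, the
construction in Proposition~\ref{prop:quotient}, with $L$ omitted, gives such
a homomorphism: the map $\tilde h$ is the identity on $W_0$ and preserves $W_1$.

Conversely, let $\theta$ and $\psi$ come from such a homomorphism. Then
$\theta v-v\in W_1$ for all $v\in A\oplus W$. In particular, $\theta a_j\in a_j+W$,
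and $\theta$ restricts to a map $u\in\End(W)$. Exactly as in
Proposition~\ref{prop:quotient}, we get $uS_j\subset T_j$ for all $j$.
By (\ref{eq:bracket}), we also have $\psi z_0=cz_0$ and
$\omega(uw,uw')=c\,\omega(w,w')$, for some $c\in\F$.

Choose $x\in E_0$ and $\xi\in E_0^*$ with $\omega(x,\xi)=1$. Since the list
contains $(E_0,E_0)$, we have $ux-x\in E_0\cap W_1=0$. Since $u\xi-\xi\in W_1$ is
orthogonal to $x$, it follows that $c=\omega(ux,u\xi)=1$.
Proposition~\ref{prop:subspaces}(2) applies once more.
\qed\end{pf}

\section{Running times}
\label{sec:time}

We conclude by deriving the statements in the Introduction, and indicating
the limits of the argument.

\subsection{Proof of Theorem~\ref{thm:reduction}}
Apply Theorem~\ref{thm:matrix}, then Proposition~\ref{prop:subspaces}, and then
Propositions~\ref{prop:quotient}, \ref{prop:subgroup}, and \ref{prop:complement}.
The resulting groups lie in $\mathcal{C}_p$, as this class is closed under
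subgroups and direct products. We have $\dim W=O(km)$ and $s=O(k^2)$. Thus
$\Delta=O(k^3m)$, and $\dim L\le6\Delta s^2=O(k^7m)$. All the groups therefore
have order $p^{O(k^7m)}$, which gives the stated bound on $n$. The cocycles
are computed in time polynomial in $M$, and the multiplication tables are
read off from them. \qed

\subsection{Proofs of Theorem~\ref{thm:eth} and Corollary~\ref{cor:iso}}
By the sparsification lemma of Impagliazzo, Paturi, and Zane \cite{IPZ}, ETH
implies that satisfiability of $3$-CNF formulas with $M$ clauses cannot be
decided in time $2^{o(M)}$. We may assume $\varepsilon\le1$. Suppose one of the
three problems can be solved on $\mathcal{C}_p$ in time
\[
n^{O((\log n)^{1-\varepsilon})}=2^{O((\log n)^{2-\varepsilon})}.
\]
Theorem~\ref{thm:reduction}, in which $\log n\le M^{1/2+o(1)}$, then decides
satisfiability in time $2^{M^{1-\varepsilon/2+o(1)}}$. This is a contradiction,
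and Theorem~\ref{thm:eth} follows.

For odd $p$, isomorphism in $\mathcal{C}_p$ can be decided in time
$n^{O((\log n)^{5/6})}$, by \cite{Su}. A polynomial-time Turing reduction
preserves a bound of this form. So Corollary~\ref{cor:iso} follows from
Theorem~\ref{thm:eth}, with $\varepsilon=1/6$. \qed

\subsection{Isomorphisms, and the remaining gap}
One can see where the construction uses the freedom to pass to a proper
quotient or subgroup. If $S$ and $T$ are subspaces of $E^*$ of the same
dimension, the condition $(h^*)^{-1}S\subset T$ is equivalent to
$hS^\perp\subset T^\perp$, which is linear in $h$. The products in
(\ref{eq:cells}) are enforced by pairs of unequal dimensions, and such pairs
produce groups of different orders. Accordingly, we obtain no lower bound
for the isomorphism problem.

Our results determine the optimal power of $\log n$, but leave a gap: they do
not exclude a running time such as $n^{O(\log n/\log\log n)}$. The loss comes
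from the density of Behrend's sets and the number of equations used in
Section~\ref{sec:matrix}. We do not know whether ETH rules out time
$n^{o(\log n)}$ for any of the three problems.

\end{document}
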